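# Infinitesimal freeness of random band matrices via the Schur test

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of Au's theorems on random band matrices: the $\sqrt N$ transition for the infinitesimal distribution of a periodically banded GUE matrix, and the infinitesimal freeness of band and Wigner matrices from the matrix units and the normalized all-ones matrix. The transition is read off from one exact identity. Freeness follows by applying the Schur test to the covariance matrix of the entries of a monomial, which keeps the perturbation out of the combinatorics. We also show that the critical infinitesimal moments are not those of a compactly supported signed measure.

## 1. Introduction

### 1.1. Motivation

A perturbation of finite rank leaves the limiting spectral distribution of a large random matrix unchanged, yet it can push eigenvalues out of the bulk [BBP05, Pec06]. Each outlier carries mass $1/N$, so it should appear in the first correction to the limit. Shlyakhtenko [Shl18] made this precise for invariant ensembles by proving that they are infinitesimally free from the matrix units. Au [Au21] extended the result to Wigner and band matrices. He also found that, for the banded GUE, the correction undergoes a transition at band width $\sqrt N$.

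Most of the work in [Au21] goes into freeness. It analyzes quotients of arbitrarily many paths in the framework of traffic probability, with separate arguments for the matrix units, the all-ones matrix, and their mixtures. Au later treated these cases together through an *isotropic global law* [Au23], proved by counting graphs weighted by the entries of the perturbing vectors. Geng, He, Liu, and Zou [GHLZ26] replaced the high-order graph count in such laws with a moment inequality based on resampling entries. These later papers obtain almost sure convergence, which is not needed here. The link between vector states and infinitesimal freeness is developed in [CDG22]; see also [Shl18, CHS18].

We also pass through an isotropic law. Our observation is that the vectors need not enter the count. The law follows from operator norm bounds on two deterministic matrices: the mean of a monomial, and the covariance matrix of its entries. The Schur test reduces both bounds to row and column sums, and these are controlled by Wigner's classical count for one or two walks [AGZ10, §2.1]. The norm of the covariance matrix of the entries is a parameter familiar from [BBvH23]; here we estimate it for a monomial in the random matrices.

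For the transition, we start from the same Wick expansion as [Au21]; see also [DP19, §4.2]. This part streamlines Au's argument. Using increments along a spanning tree as coordinates gives an exact identity, which replaces his two-sided estimates and periodic integrals.

### 1.2. Background

**Definition 1.1** (Infinitesimal freeness [BS12, FN10]). Let $\mathcal A_N$ be a family of random $N\times N$ matrices. For a noncommutative polynomial $a$, set
$$
\varphi(a)=\lim_{N\to\infty}\tfrac1N\,\mathbb E\operatorname{Tr}a(\mathcal A_N),\qquad
\varphi'(a)=\lim_{N\to\infty}\big[\mathbb E\operatorname{Tr}a(\mathcal A_N)-N\varphi(a)\big].
$$
The family *has an infinitesimal distribution* if these limits are finite for every $a$. The pair $(\varphi,\varphi')$ is then its *type $B$ distribution*.

Subfamilies are *asymptotically infinitesimally free* if their union has an infinitesimal distribution and the following holds. Let $n\ge2$, and let each of $a_1,\dots,a_n$ be a polynomial in one subfamily. Suppose that neighbors come from different subfamilies and that $\varphi(a_j)=0$ for all $j$. Then $\varphi(a_1\cdots a_n)=0$ and
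$$
\varphi'(a_1\cdots a_n)=\sum_{j=1}^n\varphi'(a_j)\,\varphi(a_1\cdots a_{j-1}a_{j+1}\cdots a_n).\tag{1.1}
$$

We index rows and columns by $\mathbb Z_N=\mathbb Z/N\mathbb Z$.

**Definition 1.2** (Random band matrix). Let $X_N$ be Hermitian, with independent entries on and above the diagonal. Assume that the off-diagonal entries are centered with variance $\sigma^2>0$, and that $\sup_{N,x,y}\mathbb E|X_N(x,y)|^m<\infty$ for every $m$. Given integers $b_N\to\infty$, let $D\subset\mathbb Z_N$ be the image of $\{-b_N,\dots,b_N\}$, and put $\xi_N=\#D=\min(2b_N+1,N)$. The *random band matrix* of band width $b_N$ is
$$
\Xi_N(x,y)=\xi_N^{-1/2}\,\mathbf 1\{x-y\in D\}\,X_N(x,y).
$$
It is a *Wigner matrix* if $\xi_N=N$. It is a *periodically banded GUE matrix* if $X_N$ is centered Gaussian with $\mathbb E[X_N(x,y)X_N(x',y')]=\sigma^2\mathbf 1\{x=y',\,y=x'\}$.

Fix $N_0$. We write $\mathcal E_N=(E_N^{(j,k)})_{1\le j,k\le N_0}$ for the matrix units, $K_N$ for the matrix with all entries $1/N$, and $\operatorname{Cat}(\ell)$ for the Catalan numbers.

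### 1.3. Statement of results

**Theorem 1.3.** *Let $\Xi_N$ be a periodically banded GUE matrix. Its odd moments vanish, and $\mathbb E\operatorname{Tr}\Xi_N^2=N\sigma^2$. For each $\ell\ge2$ there is a constant $\kappa_\ell\in(0,\infty)$ such that*
$$
\lim_{N\to\infty}\Big[\mathbb E\operatorname{Tr}\Xi_N^{2\ell}-N\sigma^{2\ell}\operatorname{Cat}(\ell)\Big]=
\begin{cases}
0&\text{if } b_N\gg\sqrt N,\\
\infty&\text{if } b_N\ll\sqrt N,\\
m_{2\ell}(\sigma^2,c):=\dfrac{\sigma^{2\ell}\kappa_\ell}{4c^2}&\text{if } b_N/\sqrt N\to c\in(0,\infty).
\end{cases}
$$
*In particular, for $b_N\gg\sqrt N$ the type $B$ distribution exists and equals that of the GUE.*

This is [Au21, Theorem 1.17], except that the divergence stated there must exclude $\ell=1$. The constant $\kappa_\ell$ is the sum of volumes in (2.3) below.

**Theorem 1.4.** *Let $\mathcal Z_N=(\Xi_N^{(i)})_{i\in I}$ be independent random band matrices, each with its own band width. If $\mathcal Z_N$ has an infinitesimal distribution, then $\mathcal Z_N$, $\mathcal E_N$, and $K_N$ are asymptotically infinitesimally free. The hypothesis holds when $\mathcal Z_N$ is a single matrix of either of the following kinds:*

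*(i) a periodically banded GUE matrix with $b_N\gg\sqrt N$ or $b_N/\sqrt N\to c\in(0,\infty)$;*

*(ii) a Wigner matrix with $\mathbb EX_N(x,x)=0$, $\mathbb EX_N(x,x)^2=s^2$, and $\mathbb E|X_N(x,y)|^4=\alpha$ for $x\ne y$, where $s$ and $\alpha$ are constants, and where either $X_N$ is real or $\mathbb EX_N(x,y)^2=0$ for all $x\neq y$.*

This contains Theorems 1.13 and 1.18 and Corollary 3.11 of [Au21]. Theorem 1.18 there prints $b_N/N\to c$, evidently for $b_N/\sqrt N\to c$; case (i) covers both readings.

The proofs of both theorems use only Wick's formula, the genus of a pairing, and elementary inequalities. They also lead to an answer to two questions left open in [Au21], concerning the growth of the critical moments and the associated signed moment problem.

**Proposition 1.5.** *We have $m_{2\ell}(\sigma^2,c)^{1/2\ell}\to2\sigma$ as $\ell\to\infty$. No compactly supported finite signed measure has the critical infinitesimal moments.*

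## 2. First-order asymptotics of a random band matrix

By scaling, we take all variances $\sigma^2$ equal to $1$. We usually drop the subscript $N$. Section 2.1 proves Theorem 1.3, and Sections 2.2 and 2.3 prove Theorem 1.4. Section 2.4 proves Proposition 1.5 and is not used elsewhere.

### 2.1. An exact form of the band genus expansion

*Proof of Theorem 1.3.* Wick's formula writes $\mathbb E\operatorname{Tr}\Xi^k$ as a sum over the pairings $\pi$ of the sides of a $k$-gon. There are none if $k$ is odd, so let $k=2\ell$.

Gluing paired sides head to tail turns the boundary of the polygon into a connected multigraph $G_\pi$. We recall from [MS17, Chapter 1] that $G_\pi$ has $\ell$ edges and $\ell+1-2g$ vertices, where the integer $g=g(\pi)\ge0$ is the genus. Genus zero occurs exactly for the $\operatorname{Cat}(\ell)$ noncrossing pairings. The term of $\pi$ in Wick's formula is $\xi^{-\ell}$ times the number of labelings of the vertices by $\mathbb Z_N$ whose differences along edges lie in $D$.

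Fix a rooted spanning tree of $G_\pi$. A labeling is specified by the label of the root and the increments $t=(t_1,\dots,t_{\ell-2g})$ along the tree. The tree edges require $t_j\in D$. Each of the other $2g$ edges $e$ requires $L_e(t)\in D$, where $L_e$ is the signed sum of the increments on the tree path joining the ends of $e$.

Let $\rho_\pi$ be the probability that these $2g$ conditions hold when the $t_j$ are independent and uniform on $D$. There are then $N\xi^{\ell-2g}\rho_\pi$ labelings, so
$$
\mathbb E\operatorname{Tr}\Xi^{2\ell}=N\sum_\pi\rho_\pi\,\xi^{-2g(\pi)}.\tag{2.1}
$$
In genus zero there are no conditions, and $\rho_\pi=1$. This settles $\ell=1$ and gives
$$
\mathbb E\operatorname{Tr}\Xi^{2\ell}-N\operatorname{Cat}(\ell)=\frac N{\xi^2}\Big(\sum_{g(\pi)=1}\rho_\pi+O(\xi^{-2})\Big).\tag{2.2}
$$
If $b_N\gg\sqrt N$, the right side tends to zero.

In the other two regimes, $\ell b_N<N/2$ for large $N$. We may then regard the $t_j$ as integers in $[-b_N,b_N]$, and no sum $L_e(t)$ wraps around. For $g(\pi)=1$, it follows that $\rho_\pi$ is the fraction of the points of $(b_N^{-1}\mathbb Z)^{\ell-2}\cap[-1,1]^{\ell-2}$ that lie in the polytope
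$$
\Delta_\pi=\{t\in[-1,1]^{\ell-2}:|L_e(t)|\le1\text{ for both edges }e\text{ outside the tree}\}.
$$
The bracket in (2.2) therefore converges to
$$
\kappa_\ell=2^{2-\ell}\sum_{g(\pi)=1}\operatorname{vol}(\Delta_\pi),\tag{2.3}
$$
where $\mathbb R^0$ has volume one. Each $\Delta_\pi$ contains a neighborhood of the origin, and the pairing $\{1,3\},\{2,4\},\{5,6\},\dots,\{2\ell-1,2\ell\}$ has genus one. Hence $\kappa_\ell>0$ for $\ell\ge2$. Finally, $N/\xi^2$ tends to $\infty$ if $b_N\ll\sqrt N$, and to $1/(4c^2)$ if $b_N/\sqrt N\to c$. ∎

### 2.2. The Schur test

Now let $\mathcal Z_N$ be any independent family of random band matrices. A polynomial involves only finitely many of them, so we assume that $I$ is finite. Write $D_i$ and $\xi_i$ for the band of $\Xi^{(i)}$ and its size, and put $\xi=\min_i\xi_i$. Implied constants depend only on the polynomials and the moment bounds.

Fix a monomial $w=z_{i_1}\cdots z_{i_k}$ and put $M=w(\mathcal Z_N)$. A *walk* is a sequence of sites $\gamma=(x_0,\dots,x_k)$ with $x_{s-1}-x_s\in D_{i_s}$. Its $s$-th step has *weight* $\xi_{i_s}^{-1/2}$ and *uses the edge* of color $i_s$ joining $x_{s-1}$ and $x_s$. Edges are unoriented and may be loops, and edges of different colors are distinct. With $\omega$ the product of the $k$ weights,
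$$
M(x,y)=\sum_{\gamma:\,x\to y}\omega X_\gamma,\qquad X_\gamma=\prod_{s=1}^kX^{(i_s)}(x_{s-1},x_s).
$$
Distinct edges carry independent variables, and these are centered except possibly on loops.

A *configuration* is a walk or an ordered pair of walks. Its weight is the product of the weights of its steps. Its *shape* records which terms in its list of sites are equal. The number of shapes is bounded in terms of $k$, and a shape determines the multigraph of visited sites and used edges. A shape is a *double tree* if this multigraph is a tree and every edge is used exactly twice.

**Lemma 2.1** (Wigner's count). *Fix a shape with $n$ steps whose multigraph is connected and has $m$ vertices. Suppose that every non-loop edge is used at least twice, and put $\delta=n-2(m-1)$. Then $\delta\ge0$, with equality exactly for double trees. The configurations of this shape have total weight at most*

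- *$\xi^{-\delta/2}$ if the site of one vertex is prescribed;*
- *$\xi^{-\delta/2-1}$ if the sites of two distinct vertices are prescribed.*

*Proof.* Take a spanning tree and reserve two steps on each of its $m-1$ edges. Exactly $\delta$ steps remain, which proves the first assertion.

Now choose the sites along the tree, moving outward from a prescribed vertex. An edge of color $i$ offers at most $\xi_i$ sites for its far end, while its two reserved steps have weight $1/\xi_i$. The remaining steps together weigh at most $\xi^{-\delta/2}$. If a second vertex is prescribed, the edge leading to it offers at most one site. This saves a factor $\xi_i\ge\xi$. ∎

We use two elementary facts. First, a walk on a tree crosses an edge an odd number of times exactly when that edge separates its endpoints. Second, the *Schur test*: a matrix whose absolute row sums and column sums are all at most $\varepsilon$ has operator norm at most $\varepsilon$.

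Let $\tau(w)$ be the number of double tree shapes of a single walk. Let $\operatorname{Cov}(M)$ be the Hermitian $N^2\times N^2$ matrix with entries $\operatorname{Cov}(M(x,y),M(x',y'))$, where $\operatorname{Cov}(Y,Y')=\mathbb E[Y\overline{Y'}]-\mathbb EY\,\overline{\mathbb EY'}$.

**Proposition 2.2.** *In operator norm,*
$$
\text{(a)}\quad\|\mathbb EM-\tau(w)\operatorname{Id}\|=O(\xi^{-1/2}),\qquad\qquad\text{(b)}\quad\|\operatorname{Cov}(M)\|=O(\xi^{-1}).
$$

*Proof.* We apply the Schur test to both matrices.

(a) Row $x$ of $\mathbb EM$ involves the walks that start at $x$. We have $\mathbb EX_\gamma=O(1)$, and $\mathbb EX_\gamma=0$ if some non-loop edge is used just once. By Lemma 2.1, the shapes with $\delta\ge1$ contribute $O(\xi^{-1/2})$ to the absolute row sum.

A walk whose shape is a double tree is closed and crosses each edge once in each direction, so $\mathbb EX_\gamma=1$. Each edge of color $i$ offers between $\xi_i-k$ and $\xi_i$ new sites. Every double tree therefore contributes $1+O(\xi^{-1})$ to the diagonal entry. This bounds the row sums of $\mathbb EM-\tau(w)\operatorname{Id}$. For the columns, prescribe the last site of the walk instead.

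(b) Since $\operatorname{Cov}(M)$ is Hermitian, it suffices to consider rows. The absolute sum of row $(x,y)$ is at most
$$
\sum_{\gamma:\,x\to y}\ \sum_{\gamma'}\omega^2\,|\operatorname{Cov}(X_\gamma,X_{\gamma'})|.
$$
Each covariance is $O(1)$. It vanishes unless the two walks share an edge and together use every non-loop edge at least twice. So Lemma 2.1 applies with $n=2k$, and $\delta$ is even.

If $x\ne y$, two vertices are prescribed, and each shape has total weight at most $\xi^{-1}$. If $x=y$, the shape cannot be a double tree: the closed walk $\gamma$ would use each of its edges twice, leaving none to share with $\gamma'$. Hence $\delta\ge2$, and the total weight is again at most $\xi^{-1}$. ∎

Extend $\tau$ linearly to polynomials. By (a), $\tau(p)=\lim\frac1N\mathbb E\operatorname{Tr}p(\mathcal Z_N)$. In particular, $\tau$ is a trace.

**Corollary 2.3** (Isotropic law; cf. [Au23]). *For polynomials $p_1,\dots,p_r$ and deterministic unit vectors $u_s,v_s\in\mathbb C^N$,*
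$$
\mathbb E\prod_{s=1}^ru_s^*\,p_s(\mathcal Z_N)\,v_s=\prod_{s=1}^r\tau(p_s)\,u_s^*v_s+O(\xi^{-1/2}).
$$

*Proof.* By multilinearity, we may assume that the $p_s$ are monomials. Consider one factor $Y=u^*Mv$. It is a linear combination of the entries of $M$ whose coefficient vector $(\overline{u(x)}v(y))_{x,y}$ has norm one. Thus $\operatorname{Var}Y\le\|\operatorname{Cov}(M)\|$, and Proposition 2.2 gives
$$
\|Y-\tau(w)\,u^*v\|_{L^2}=O(\xi^{-1/2}).
$$
For every $n\ge1$, the Cauchy–Schwarz and Jensen inequalities give
$$
|Y|^{2n}\le(v^*M^*Mv)^n\le v^*(M^*M)^nv.
$$
The right side has bounded expectation, by (a) applied to the monomial $(M^*M)^n$. So every factor is bounded in every $L^{2n}$. By Hölder's inequality, we may replace the factors by their deterministic approximations one at a time, each at a cost $O(\xi^{-1/2})$. ∎

**Remark 2.4.** For a single banded GUE matrix, one can bypass the walks by a standard concentration argument, in the spirit of [Shl18, §3]. The law of $\Xi$ is invariant under conjugation by diagonal unitaries and by the cyclic shift. Hence $\mathbb E\,\Xi^k=\mu_k\operatorname{Id}$ for a scalar $\mu_k$, and (2.1) gives (a) with $\tau$ the semicircle law. The Gaussian Poincaré inequality $\operatorname{Var}f\le\mathbb E\|\nabla f\|^2$, together with $\|\Xi^iv\|^4\le v^*\Xi^{4i}v$, gives
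$$
\operatorname{Var}(u^*\Xi^kv)\le\frac1\xi\,\mathbb E\Big\|\sum_{i+j=k-1}\Xi^ivu^*\Xi^j\Big\|_{\mathrm{HS}}^2\le\frac k\xi\sum_{i+j=k-1}\sqrt{\mu_{4i}\mu_{4j}}=O(\xi^{-1}).
$$
These are the only two inputs to the proof of Corollary 2.3.

### 2.3. Finite-rank perturbations

*Proof of Theorem 1.4.* Let $u_1,\dots,u_{N_0}$ be the first standard basis vectors, and let $u_0$ be the vector with all entries $N^{-1/2}$. Then
$$
E^{(j,k)}=u_ju_k^*,\qquad K=u_0u_0^*,\qquad u_k^*u_j\to\mathbf 1\{k=j\}.
$$
Call a polynomial *small* if each of its monomials contains one of these rank one matrices. The small polynomials form an ideal.

After a cyclic rotation, a small monomial takes the form $\prod_{s=1}^ru_{j_s}u_{k_s}^*p_s(\mathcal Z_N)$, where some $p_s$ may equal $1$. Put $j_{r+1}=j_1$. For any polynomials $p_s$, Corollary 2.3 gives
$$
\mathbb E\operatorname{Tr}\prod_{s=1}^ru_{j_s}u_{k_s}^*p_s(\mathcal Z_N)
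=\mathbb E\prod_{s=1}^ru_{k_s}^*p_s(\mathcal Z_N)u_{j_{s+1}}
\longrightarrow\prod_{s=1}^r\tau(p_s)\,\mathbf 1\{k_s=j_{s+1}\}.\tag{2.4}
$$
Thus $\varphi$ vanishes on small polynomials, and $\varphi'$ is given on them by (2.4). On polynomials in $\mathcal Z_N$ alone, $\varphi=\tau$, and $\varphi'$ exists by hypothesis. So the joint infinitesimal distribution exists.

Let $a_1,\dots,a_n$ be as in Definition 1.1. A polynomial in $\mathcal E_N$ or in $K_N$ with $\varphi=0$ has no constant term and is therefore small. By linearity, we may take each such factor to be a monomial. At least one of any two neighbors is small, so $\varphi(a_1\cdots a_n)=0$. We check (1.1) in two cases.

*Exactly one factor $a_j$ is small.* The product is $p\,a_j\,q$, where $p$ and $q$ are polynomials in $\mathcal Z_N$, possibly equal to $1$. By (2.4), the left side of (1.1) is $\varphi'(a_j)\tau(qp)$. On the right side only the $j$-th term survives, and it equals $\varphi'(a_j)\tau(pq)$. These agree because $\tau$ is a trace.

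*At least two factors are small.* Every term on the right side of (1.1) vanishes. For the left side, consider two successive small factors. If they are separated by a polynomial $p_s$ in $\mathcal Z_N$, then $\tau(p_s)=0$. If they are adjacent, one comes from $\mathcal E_N$ and the other from $K_N$, so $k_s\ne j_{s+1}$ where they meet. Either way, the limit (2.4) is zero.

It remains to verify the hypothesis in cases (i) and (ii). Case (i) is Theorem 1.3.

Case (ii) is due to Enriquez and Ménard [EM16]; see also [GM26]. We include the short existence argument. Only closed walks that use every edge at least twice, loops included, contribute to $\mathbb E\operatorname{Tr}\Xi^k$. The total weight of a shape with $m$ vertices is
$$
N^{-k/2}N(N-1)\cdots(N-m+1)=
\begin{cases}
N-\binom m2+o(1)&\text{if }\delta=0,\\
1+o(1)&\text{if }\delta=2,\\
o(1)&\text{if }\delta\ge3.
\end{cases}
$$
If the multigraph is a tree, each edge is crossed equally often in both directions. Then $\delta$ is even, and $\delta\le2$ means that every edge is used twice, except for at most one used four times. If it is not a tree, it has at least $m$ edges. Then $\delta\ge2$, with equality only if every edge is used exactly twice.

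So $\delta=1$ does not occur. For $\delta\le2$, the value $\mathbb EX_\gamma$ involves only the moments fixed in (ii), and hence depends only on the shape. Summing over shapes gives $\mathbb E\operatorname{Tr}\Xi^k=N\tau(z^k)+\text{const}+o(1)$, as required. ∎

### 2.4. The moments at the critical band width

*Proof of Proposition 1.5.* By [HZ86], the number of pairings of genus one is
$$
\varepsilon_1(\ell)=\frac{\ell(\ell-1)}{12}\binom{2\ell}{\ell}\asymp\ell^{3/2}4^\ell .
$$
Fix such a pairing, with $\ell\ge3$. Let $t$ be uniform on $[-1,1]^{\ell-2}$, and let $L(t)\in\mathbb R^2$ be the pair of sums $L_e(t)$. Each coordinate of $L(t)$ is centered with variance at most $\ell/3$. By Chebyshev's inequality, $L(t)\in[-2\sqrt\ell,2\sqrt\ell]^2$ with probability at least $5/6$.

Cover this square by at most $9\ell$ axis-parallel squares of side $2$. For one of them, say $Q$, the convex set $A=\{t\in[-1,1]^{\ell-2}:L(t)\in Q\}$ has probability at least $1/(11\ell)$. Since $\frac12(A-A)\subset\Delta_\pi$, the Brunn–Minkowski inequality gives $\operatorname{vol}(\Delta_\pi)\ge\operatorname{vol}(A)$. By (2.3),
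$$
\frac{\varepsilon_1(\ell)}{11\ell}\le\kappa_\ell\le\varepsilon_1(\ell).
$$
Hence $m_{2\ell}^{1/2\ell}\to2$ and $m_{2\ell}/4^\ell\to\infty$, where $m_{2\ell}=m_{2\ell}(1,c)$.

Suppose that a compactly supported finite signed measure $\nu$ had these even moments and vanishing odd moments. Its Cauchy transform would extend analytically to $|z|>2$, so Stieltjes inversion would confine $\nu$ to $[-2,2]$. Then $m_{2\ell}\le|\nu|(\mathbb R)\,4^\ell$, a contradiction. ∎
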